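\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}[theorem]

\begin{document}

\title{The Motivic Cohomology of Stiefel Varieties\\ by a Residue along the Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Williams' theorem that the reflection map
$\G_m\wedge\P^{n-1}_+\to\GL(n)$ induces isomorphisms on motivic cohomology in
bidegrees $(2j-1,j)$, and of his determination of the motivic cohomology rings
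of Stiefel varieties and their reduced power operations. The method is to let
the eigenvalue of the reflection become zero and to take a residue along the
divisor of singular matrices.
\end{abstract}

\section{Introduction}

Let $W(n,m)$ be the variety of $n\times m$ matrices of rank $m$. We prove
theorem \ref{t:comp}, which compares the motivic cohomology of $\GL(n)=W(n,n)$
with that of $\G_m\wedge\P^{n-1}_+$, and from it theorems \ref{t:ring} and
\ref{t:ops}, which describe the cohomology ring of $W(n,m)$ and the reduced
power operations on it. These are theorems 18--21 of Williams \cite{Wil12},
under the same hypotheses. The comparison map is the algebraic form of a
classical one, for which see \cite{Jam76}. The \'etale calculation is due to
Raynaud \cite{Ray68}.

The ring and the operations for $\GL(n)$ were first found by Pushin
\cite{Pus04}, using the cohomology of $B\GL$ and higher Chern classes on $K_1$.
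Primozic \cite{Pri21} extends that method to operations at the characteristic.
Williams proves the comparison theorem by induction on $n$. This requires a
separate induction to find the effect of the inclusions
$W(n-1,m-1)\to W(n,m)$ on generators, and then a calculation with explicit
cycles in Bloch's complex for the top generator. Gant \cite{Gan25} obtains
finer, homotopical information about the comparison map from cofiber sequences
of R\"ondigs \cite{Ron21} and Peng \cite{Pen23}. His argument is also
inductive, and depends on identifying the map induced on successive cofibers.

We avoid these steps by one observation. The comparison map sends a scalar $t$
and a rank-one idempotent $e$ to $I+(t-1)e$. This matrix is still defined at
$t=0$. Its determinant is $t$, so the extended map meets the divisor of singular
matrices transversally, and at $t=0$ its kernel is the image of $e$, so the point
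of projective space can be recovered from it. One commutative square of residue
maps then shows that the generators for $\GL(n)$ pull back to generators, in all
weights at once. There is no induction on $n$, no map between Stiefel varieties
other than the projections, and no use of higher Chow cycles, $K$-theory or
classifying spaces.

This proof of theorem \ref{t:comp} is the contribution of the paper. The kernel
map it uses is a standard tool in the study of determinantal varieties, see for
instance \cite{Pra88}. The additive calculation, one column at a time, and the
way in which products and operations are deduced from the comparison follow
\cite{Wil12}. We give shortened proofs of these in full, and assume no result
about the cohomology of $W(n,m)$.

\section{Preliminaries}

Fix a perfect field $k$ and an integer $n\ge1$. Cohomology has coefficients in
an arbitrary commutative ring $R$ unless others are specified, and an integral
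class keeps its name after change of coefficients. Put
$\M=H^{*,*}(\Spec k)$, and let $\{-1\}\in\M^{1,1}$ be the class of
$-1\in k^*$. For a smooth $k$-variety $X$, the ring $H^{*,*}(X)$ is a
graded-commutative $\M$-algebra, with signs governed by the first degree. The
second degree is the \emph{weight}. We use four standard facts.

\begin{enumerate}
\item[(A)] \emph{Vanishing and homotopy invariance} \cite{MVW06}. For smooth $X$
one has $H^{2q,q}(X)=CH^q(X)\otimes R$, and $H^{r,q}(X)=0$ if $q<0$ or $r>2q$.
In particular $\M^{2q,q}$ is $R$ for $q=0$ and vanishes otherwise. A
Zariski-locally trivial bundle of affine spaces over $X$ induces an isomorphism
on cohomology.

\item[(B)] \emph{The Gysin sequence} \cite[Lecture 15]{MVW06},
\cite[\S4]{Deg08}. If $Z$ is a smooth closed subvariety of codimension $c$ in a
smooth variety $X$, there is a long exact sequence, natural in $R$,
\[
H^{r,q}(X)\to H^{r,q}(X\sm Z)\xrightarrow{\ \partial\ }
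H^{r+1-2c,\,q-c}(Z)\to H^{r+1,q}(X).
\]
The residue $\partial$ is $H^{*,*}(X)$-linear, up to the usual signs. It
commutes with pull-back along any map $g\colon X'\to X$ of smooth varieties for
which the scheme $g^{-1}(Z)$ is smooth of codimension $c$.

\item[(C)] \emph{The cohomology of $\G_m\times\P^{n-1}$}
\cite[\S\S2, 4, 6]{Voe03}. Let $\sigma\in H^{1,1}(\G_m)$ be the class of the
coordinate $t$, which vanishes at $t=1$, and let $\eta\in H^{2,1}(\P^{n-1})$ be
the hyperplane class. Then $H^{*,*}(\G_m\times\P^{n-1})$ is free over $\M$ on
the classes $\eta^a$ and $\sigma\eta^a$ with $0\le a<n$. Moreover $\eta^n=0$ and
$\sigma^2=\{-1\}\sigma$.

\item[(D)] \emph{Reduced powers} \cite[\S9]{Voe03}. Let $R=\Z/p$, where $p$ is a
prime different from the characteristic of $k$. There are natural additive
operations $P^i$ of bidegree $(2i(p-1),i(p-1))$ and a Bockstein $\beta$ of
bidegree $(1,0)$. For $p=2$ one writes $\Sq^{2i}=P^i$ and
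$\Sq^{2i+1}=\beta P^i$. The operation $P^0$ is the identity, $P^i$ is the $p$-th
power on $H^{2i,i}$, and $P^i$ vanishes on $H^{r,q}$ if $i>r-q$ and $i\ge q$.
The Cartan formula
\[
P^i(xy)=\sum_{a+b=i}P^a(x)P^b(y)
\]
holds for odd $p$. For $p=2$ it holds up to multiples of odd squares of $y$, so
by (A) it holds exactly when $y$ has bidegree $(2q,q)$.
\end{enumerate}

The following lemma will be used twice.

\begin{lemma}\label{l:onto}
In \textup{(B)}, suppose that $X$ is open in an affine space. Then
\[
\partial\colon H^{2q-1,q}(X\sm Z;\Z)\to CH^{q-c}(Z)
\]
is surjective for every $q\ge1$.
\end{lemma}

\begin{proof}
The next term of the Gysin sequence is $CH^q(X)$. This is a quotient of the
corresponding Chow group of the affine space, which is zero.
\end{proof}

\section{The Additive Structure}

For $0\le m\le n$, the variety $W(n,m)$ is open in $\A^{nm}$. Its basepoint is
the matrix formed by the first $m$ columns of the identity. Forgetting the last
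column is a pointed map $W(n,m)\to W(n,m-1)$, and we use the same name for a
class and for its pull-backs along these maps.

\begin{prop}\label{p:add}
There are classes
\[
\rho_j\in H^{2j-1,j}(W(n,n-j+1);\Z),\qquad 1\le j\le n,
\]
vanishing at the basepoints, with the following property. For all $m$ and $R$,
the $\M$-module $H^{*,*}(W(n,m))$ is free on the products
$\rho_S=\prod_{s\in S}\rho_s$, taken in increasing order, where
$S\subseteq\{n-m+1,\dots,n\}$.
\end{prop}

\begin{proof}
We use induction on $m$, starting from $W(n,0)=\Spec k$. Put $j=n-m+1$ and
$B=H^{*,*}(W(n,m-1))$. In the trivial vector bundle $X=W(n,m-1)\times\A^n$, let
$Z$ be the subbundle spanned by the $m-1$ columns. It has codimension $j$, and
$X\sm Z=W(n,m)$. By (A), both $X$ and $Z$ have cohomology $B$.

Lemma \ref{l:onto} gives an integral class $\rho_j$ with $\partial\rho_j=1$.
Classes from $\Spec k$ extend over $X$ and so have no residue. After subtracting
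one, we may assume that $\rho_j$ vanishes at the basepoint. For any coefficients
and homogeneous $b\in B$ we have $\partial(\rho_jb)=\pm b$. The Gysin sequence
therefore reduces to
\[
0\to B\to H^{*,*}(W(n,m))\xrightarrow{\ \partial\ }B\to0,
\]
and the middle term is free over $B$ on $1$ and $\rho_j$.
\end{proof}

In particular $H^{*,*}(W(n,m))$ is a subring of $H^{*,*}(\GL(n))$. The
proposition remains true if any $\rho_j$ is replaced by $-\rho_j$, and we shall
fix the signs in theorem \ref{t:comp}. We set $\rho_j=0$ for $j>n$.

\begin{cor}\label{c:line}
For $j\ge1$ one has $H^{2j-1,j}(\GL(n))=\M^{2j-1,j}\oplus R\rho_j$.
\end{cor}

\begin{proof}
In this bidegree, the coefficient of $\rho_S$ lies in $\M^{2q+|S|-1,\,q}$, where
$q=j-\sum_{s\in S}s$. By (A) this group is zero if $|S|\ge2$, or if $|S|=1$ and
$q\ne0$.
\end{proof}

\section{The Comparison Map: $\G_m\wedge\P^{n-1}_+\to\GL(n)$}

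Let $F\subset\P^{n-1}\times\check\P^{n-1}$ be the open subvariety of pairs
$([v],[w])$, with $v$ a column and $w$ a row, such that $wv\ne0$. We identify
such a pair with the idempotent matrix $e=vw/(wv)$, whose image is the line
$[v]$. The projection $\pi\colon F\to\P^{n-1}$ is a Zariski-locally trivial
$\A^{n-1}$-bundle: where $v_i\neq0$ we may scale so that $v_i=1$ and $wv=1$, and
the $w_l$ with $l\ne i$ are then coordinates on the fiber. Thus $\pi$ is an
$\A^1$-equivalence, and (C) also describes $H^{*,*}(\G_m\times F)$.

The matrix $I+(t-1)e$ multiplies $v$ by $t$ and is the identity on the
complementary hyperplane $\ker w$. Its determinant is therefore $t$, and we have
a morphism
\[
f\colon\G_m\times F\to\GL(n),\qquad f(t,e)=I+(t-1)e.
\]
Since $f(1,e)=I$, it descends to the comparison map of \cite{Wil12},
\[
f_n\colon\G_m\wedge F_+=(\G_m\times F)/(1\times F)\to\GL(n).
\]
By (C), restriction from $\G_m\times F$ to $1\times F$ is surjective on
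cohomology, with kernel $\bigoplus_{a<n}\M\sigma\eta^a$. This kernel is thus the
reduced cohomology of $\G_m\wedge F_+$. In bidegree $(2j-1,j)$ the coefficient
of $\sigma\eta^a$ lies in $\M^{2q,q}$ with $q=j-1-a$, so that
\begin{equation}\label{e:target}
\tilde H^{2j-1,j}(\G_m\wedge F_+)=R\,\sigma\eta^{j-1}\qquad(j\ge1).
\end{equation}
This module is free of rank one for $j\le n$, and zero for $j>n$.

\begin{theorem}\label{t:comp}
The signs of the integral classes $\rho_j$ may be chosen so that
$f^*\rho_j=\sigma\eta^{j-1}$ for all $j\ge1$. For every $R$ and every $j\ge 1$,
the map
\[
f_n^*\colon H^{2j-1,j}(\GL(n))\to H^{2j-1,j}(\G_m\wedge F_+)
\cong H^{2j-1,j}(\G_m\wedge\P^{n-1}_+)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
The first assertion implies the second, by corollary \ref{c:line} and
\eqref{e:target}, and it reads $0=0$ when $j>n$. So take $R=\Z$ and
$1\le j\le n$.

Let $X\subset\A^{n^2}$ be the open set of matrices of rank at least $n-1$, and
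let $D\subset X$ be the divisor $\det=0$, so that $X\sm D=\GL(n)$. The partial
derivatives of $\det$ are the cofactors, which have no common zero on $X$, so
$D$ is smooth. The matrices in $D$ have rank exactly $n-1$, so their kernels
define a morphism $\kappa\colon D\to\P^{n-1}$.

The formula for $f$ defines a morphism
\[
g\colon\A^1\times F\to X,\qquad g(t,e)=I+(t-1)e.
\]
Since $\det g(t,e)=t$, the scheme $g^{-1}(D)$ is the smooth divisor $0\times F$.
Write $g_0\colon F\to D$ for the restriction $e\mapsto I-e$. By (B), the square
\[
\begin{CD}
H^{2j-1,j}(\GL(n)) @>{\partial}>> CH^{j-1}(D)\\
@V{f^*}VV @VV{g_0^*}V\\
H^{2j-1,j}(\G_m\times F) @>{\partial}>> CH^{j-1}(F)
\end{CD}
\]
commutes. The top arrow is surjective by lemma \ref{l:onto}. The kernel of $I-e$
is the image of $e$, which says that $\kappa g_0=\pi$. As $\pi^*$ is an
isomorphism, the right-hand arrow is surjective too.

Hence $\partial f^*$ maps onto $CH^{j-1}(F)\cong\Z$. It kills the classes from
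$\Spec k$, so by corollary \ref{c:line} it takes $\rho_j$ to a generator. Since
$\rho_j$ vanishes at the basepoint, \eqref{e:target} gives
$f^*\rho_j=d\,\sigma\eta^{j-1}$ for some integer $d$. The generator
$\partial f^*\rho_j$ is then divisible by $d$, so $d=\pm1$. Replace $\rho_j$ by
$d\rho_j$.
\end{proof}

We keep these signs from now on. The formula $f^*\rho_j=\sigma\eta^{j-1}$
determines $\rho_j$ uniquely, and it is the formula satisfied by the generators
of \cite{Wil12}.

\begin{theorem}\label{t:ring}
As a graded-commutative $\M$-algebra,
\[
H^{*,*}(W(n,m))=
\frac{\M[\rho_n,\dots,\rho_{n-m+1}]}{\bigl(\rho_j^2-\{-1\}\rho_{2j-1}\bigr)},
\qquad|\rho_j|=(2j-1,j),
\]
with one relation for each generator, and with $\rho_{2j-1}=0$ when $2j-1>n$.
\end{theorem}

\begin{proof}
The class $x=\rho_j^2-\{-1\}\rho_{2j-1}$ is defined on $W(n,n-j+1)$, so it is an
$\M$-linear combination of the $\rho_S$ with $S\subseteq\{j,\dots,n\}$. It has
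weight $2j$, whereas such a $\rho_S$ has weight at least $2j+1$ if $|S|\ge2$.
Since $\M$ vanishes in negative weights, $x$ lies in the $\M$-span of
$1,\rho_1,\dots,\rho_n$ in $H^{*,*}(\GL(n))$. By theorem \ref{t:comp} and (C),
the map $f^*$ is injective on this span, and
\[
f^*x=\sigma^2\eta^{2j-2}-\{-1\}\sigma\eta^{2j-2}=0.
\]
So $x=0$, and the displayed algebra maps to $H^{*,*}(W(n,m))$.

In that algebra, a monomial in the $\rho_j$ with a repeated factor can be
rewritten with fewer factors $\rho_j$. The $\rho_S$ therefore span it over $\M$.
Their images form a basis by proposition \ref{p:add}, so the map is an
isomorphism.
\end{proof}

\begin{theorem}\label{t:ops}
Let $p$ be a prime different from the characteristic of $k$. In
$H^{*,*}(W(n,m);\Z/p)$ one has, for $n-m<j\le n$ and $i\ge0$,
\[
P^i(\rho_j)=
\begin{cases}
\binom{j-1}{i}\rho_{j+i(p-1)}&\text{if }j+i(p-1)\le n,\\
0&\text{otherwise,}
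\end{cases}
\qquad\beta P^i(\rho_j)=0.
\]
In particular the Bockstein vanishes on $\rho_j$. For $p=2$ the formulas read
$\Sq^{2i}(\rho_j)=\binom{j-1}{i}\rho_{j+i}$ and $\Sq^{2i+1}(\rho_j)=0$.
\end{theorem}

\begin{proof}
By proposition \ref{p:add} we may work in the cohomology of $\GL(n)$. Put
$l=j+i(p-1)$. By (D), the total operation $\sum_aP^a$ fixes $\sigma$ and sends
$\eta$ to $\eta+\eta^p$. By the Cartan formula it sends $\sigma\eta^{j-1}$ to
$\sigma(\eta+\eta^p)^{j-1}$. Hence
\[
f^*P^i(\rho_j)=P^i(\sigma\eta^{j-1})
=\binom{j-1}{i}\sigma\eta^{l-1}=\binom{j-1}{i}f^*\rho_l.
\]
Theorem \ref{t:comp} shows that $f^*$ is injective in bidegree $(2l-1,l)$, which
gives the first formula. Finally, $\beta P^i(\rho_j)$ lies in
$CH^l(\GL(n))/p$. This group is zero because $l\ge1$ and $\GL(n)$ is open in an
affine space.
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[D\'eg08]{Deg08}
Fr\'ed\'eric D\'eglise.
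Around the Gysin triangle II.
\emph{Doc. Math.}, 13:613--675, 2008. arXiv:0712.1604.

\bibitem[Gan25]{Gan25}
Sebastian Gant.
The nonexistence of sections of Stiefel varieties and stably free modules.
arXiv:2509.07263, 2025.

\bibitem[Jam76]{Jam76}
I.~M. James.
\emph{The Topology of Stiefel Manifolds}.
Cambridge University Press, 1976.

\bibitem[MVW06]{MVW06}
Carlo Mazza, Vladimir Voevodsky, and Charles Weibel.
\emph{Lecture Notes on Motivic Cohomology}, volume~2 of \emph{Clay Mathematics
Monographs}. AMS, 2006.

\bibitem[Pen23]{Pen23}
Keyao Peng.
Milnor--Witt motivic cohomology and linear algebraic groups.
arXiv:2306.05260, 2023.

\bibitem[Pra88]{Pra88}
Piotr Pragacz.
Enumerative geometry of degeneracy loci.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 21:413--454, 1988.

\bibitem[Pri21]{Pri21}
Eric Primozic.
On universal stably free modules in positive characteristic.
arXiv:2103.00825, 2021.

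\bibitem[Pus04]{Pus04}
Oleg Pushin.
Higher Chern classes and Steenrod operations in motivic cohomology.
\emph{$K$-Theory}, 31(4):307--321, 2004.

\bibitem[Ray68]{Ray68}
Mich\`ele Raynaud.
Modules projectifs universels.
\emph{Invent. Math.}, 6:1--26, 1968.

\bibitem[R\"on21]{Ron21}
Oliver R\"ondigs.
Endomorphisms of the projective plane and the image of the Suslin--Hurewicz map.
arXiv:2103.11831, 2021.

\bibitem[Voe03]{Voe03}
Vladimir Voevodsky.
Reduced power operations in motivic cohomology.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:1--57, 2003.

\bibitem[Wil12]{Wil12}
Ben Williams.
The motivic cohomology of Stiefel varieties.
\emph{J. K-Theory}, 10(1):141--163, 2012. arXiv:1105.4233.

\end{thebibliography}

\end{document}
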